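# The exact exponential rate of the pollution error for the Helmholtz $hp$-FEM on unstructured meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2004 Ainsworth computed the dispersion error of the $hp$-finite-element method ($hp$-FEM) for the Helmholtz equation on an infinite Cartesian grid. His formula predicts a relative error of size $\mathrm e^{-pF}+k\mathrm e^{-2pF}$, where $k$ is the wavenumber and $F$ is an explicit function of $kh/(2p)$. Existing error bounds for scattering problems cannot confirm this prediction, because they contain unspecified constants raised to the power $p$. We prove it, up to factors polynomial in $p$, for nontrapping scattering problems in two and three dimensions on unstructured meshes with variable degree. The upper bound allows smooth obstacles, variable coefficients and trapping, and is uniform for $1\le p\le k^{1/5}$. The lower bound holds on every mesh. As consequences we obtain the smallest admissible constant in the condition $p\ge C\log k$ for convergence, and the location of the transition from convergence to failure when $p\gg\log k$.

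## 1 Introduction and informal statement of the results

### 1.1 Introduction

The finite-element error for $\Delta u+k^2u=0$ has two parts. One is the best-approximation error. The other, the pollution error, accumulates as the wave crosses the mesh. How these depend on the meshwidth $h$ and the degree $p$ has been studied in two ways.

1. *Dispersion analysis.* Ainsworth [1] found the discrete dispersion relation on an infinite Cartesian grid for every $p$. He showed that the phase error starts to decay once $2p+1>kh+C(kh)^{1/3}$. Beyond that point its size is $\mathrm e^{-2pF(\sigma)}$, up to algebraic and oscillatory factors, where
$$
\sigma=\frac{kh}{2p},\qquad F(\sigma)=\operatorname{arccosh}\frac1\sigma-\sqrt{1-\sigma^2}. \tag{1.1}
$$
On a domain of fixed size this suggests the law
$$
\text{relative error}\ \approx\ \mathrm e^{-pF(\sigma)}+k\,\mathrm e^{-2pF(\sigma)}. \tag{1.2}
$$
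One-dimensional calculations of this kind are used in practice to choose the degree on unstructured meshes; see, e.g., [3].

2. *Error analysis.* For fixed $p$, the bound $(kh)^p+k(kh)^{2p}$ on the relative error was proved in one dimension in [16]. For plane-wave scattering in two and three dimensions it was proved for $p=1$ in [18], and for all fixed $p$ in [13]; see also [6]. The constants there depend on $p$. The $p$-explicit preasymptotic bounds of [23] require $kh/p\le C(p/k)^{1/(p+1)}$. For growing $p$, Melenk and Sauter [21, 22] proved quasi-optimality when $p\ge C\log k$ and $kh/p$ is sufficiently small. This was extended to variable coefficients in [4, 11, 19], to Gevrey boundaries in [12], and to Cartesian perfectly matched layers (PMLs) in [10].

The results in Point 2 use approximation bounds of the form $(Ckh/p)^p$ with $C$ unspecified. When $p\sim\log k$, they therefore determine the error only up to an unknown power of $k$.

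Less is known about lower bounds. Those in [9] concern the best approximation, and those in [2] concern translation-invariant schemes. The survey [14] describes the sharpness of the fixed-$p$ upper bounds as an empirical observation. To our knowledge, neither inequality in (1.2) has been proved, uniformly in $p$, for a scattering problem in more than one dimension.

### 1.2 The results of this paper and what is new

We attach to each element $T$ the number
$$\Lambda_T=p_T\,F\big(k\ell_T/(2p_T)\big),$$
where $p_T$ is the degree and $\ell_T$ is the length of the longest edge, measured in travel time. Let $\Lambda=\min_T\Lambda_T$. Up to factors polynomial in the largest degree, the results are as follows.

(a) Theorem 4.1 shows that, for nontrapping plane-wave scattering, the Galerkin solution exists once $k\mathrm e^{-2\Lambda}$ is small. Its relative error is then at most $\mathrm e^{-\Lambda}+k\mathrm e^{-2\Lambda}$, plus a term $O(k^{-N})$ with $N$ arbitrary.

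(b) Theorem 4.2 shows that this bound is attained, by an explicit beam, whenever elements with $\Lambda_T\approx\Lambda$ fill a fixed volume of the homogeneous region. When $k\mathrm e^{-2\Lambda}$ is large, there is a well-approximated solution that the method misses entirely.

Thus convergence begins at $\Lambda=\frac12\log k$. This one criterion covers fixed $p$, the range $p\sim\log k$, and Ainsworth's transition region (§4.2). The mesh may be unstructured, curved and graded, and the degree may vary between elements.

## 2 Formulation of the problem

**Assumption 2.1 (The scatterer).** Let $d\in\{2,3\}$. The set $\Omega\subset\mathbb R^d$ is open and connected, with $C^\infty$ boundary $\Gamma$, possibly empty. The real symmetric positive-definite matrix $A$ and the positive function $n$ are smooth on $\mathbb R^d$. For some $R_0<R$, the ball $B_{R_0}$ contains $\mathbb R^d\setminus\Omega$, $\operatorname{supp}(A-I)$ and $\operatorname{supp}(n-1)$.

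Write $\Omega_s=\Omega\cap B_s$. All $L^2$ inner products carry the weight $n$. Let $P=-n^{-1}\nabla\cdot A\nabla$ be self-adjoint on $L^2(\Omega)$, with either Dirichlet or Neumann conditions. Let $P_0$ be the same expression on $L^2(\mathbb R^d)$, and put $H=k^{-2}P$ and $H_0=k^{-2}P_0$. The wave groups of $P$ and $P_0$ propagate with unit speed in the metric $g=nA^{-1}$.

In the $H^s_k$ norm each derivative is weighted by $k^{-1}$. An unlabelled norm $\|\cdot\|$, and the distance $\operatorname{dist}$, refer to $H^1_k(\Omega_R)$. Let $\mathcal H$ be $H^1(\Omega_R)$, with zero trace on $\Gamma$ in the Dirichlet case, and let
$$
a(u,v)=\int_{\Omega_R}\big(k^{-2}A\nabla u\cdot\overline{\nabla v}-nu\overline v\big)-k^{-2}\langle \mathrm{DtN}_ku,v\rangle_{\partial B_R},
$$
where $\mathrm{DtN}_k$ is the outgoing Dirichlet-to-Neumann map. By [21, Lemma 3.3],
$$
|a(u,v)|\le C\|u\|\|v\|,\qquad \operatorname{Re}a(v,v)+2\|v\|_{L^2(\Omega_R)}^2\ge c\|v\|^2. \tag{2.1}
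$$

An antilinear functional $r\in\mathcal H^*$ acts, by restriction, on the form domain of $P$. We use the following standard facts (see, e.g., [7, Chapter 4]).

- The operator $P$ has no positive eigenvalues.
- For $r\in\mathcal H^*$, or $r\in L^2(\Omega)$ of bounded support, $(H-1)u=r$ has a unique outgoing solution $\mathcal Rr$. It is the $H^1_{\rm loc}$ limit of $(H-1-\mathrm i\tau)^{-1}r$ as $\tau\downarrow0$.
- For $r\in\mathcal H^*$, the restriction of $\mathcal Rr$ to $\Omega_R$ is the unique $u\in\mathcal H$ with $a(u,\cdot)=r$.

A *plane-wave total field* is a solution $u=\mathrm e^{\mathrm ik\omega\cdot x}+u^S$ of $(H-1)u=0$ and the boundary condition, with $|\omega|=1$ and $u^S$ outgoing.

**Assumption 2.2 (The mesh).** The closed elements $T=\Phi_T(\widetilde T)$ have disjoint interiors and union $\overline{\Omega_R}$. The following hold with uniform constants.

(i) $\widetilde T$ is a simplex or parallelepiped of diameter $h_T$ containing a ball of radius $ch_T$.

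(ii) $\Phi_T$ is a diffeomorphism on the $c_1$-neighbourhood of $\widetilde T$. For each $j\ge1$, the $j$th derivatives of $\Phi_T$ and $\Phi_T^{-1}$ are bounded by $C_j$.

(iii) Elements that touch have comparable diameters and meet in a common face (of any dimension), on which $\Phi_{T'}^{-1}\circ\Phi_T$ is affine. The boundary $\Gamma$ is a union of faces.

This is a $C^\infty$ version of the mesh assumption in [21, 22], without quasi-uniformity. We call $T$ *straight* if $\Phi_T$ is the identity.

Each element has a degree $p_T\ge1$. Degree means total degree on a simplex, and degree in each edge coordinate on a parallelepiped. Let
$$V=\{v\in\mathcal H:\ v\circ\Phi_T\text{ is a polynomial of degree}\le p_T\text{ for every }T\}.$$
A *Galerkin approximation* of $u\in\mathcal H$ is a $u_h\in V$ with $a(u-u_h,v)=0$ for all $v\in V$.

## 3 The quantities appearing in the main results

Throughout, $p=\max_Tp_T\le k^{1/5}$, $N\ge1$ is arbitrary, and $k\ge k_0$. The constants $k_0,c,C$ may depend on $N$, the scatterer, the constants in Assumption 2.2, and the cutoff $\chi$ below. They do not otherwise depend on the mesh, nor on $k$ or the degrees.

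**The function $F$.** Define $F$ by (1.1) on $(0,1]$ and by zero on $[1,\infty)$. For $\sigma\le1$ put $w=\sqrt{1-\sigma^2}$ and $\cosh t=1/\sigma$. Then $F=t-\tanh t=\operatorname{artanh}w-w$ and $-\sigma F'(\sigma)=w$. Hence
$$
F(\sigma)\ge w^3/3,\qquad F(\lambda\sigma)\ge F(\sigma)-w\log\lambda\quad(\lambda\ge1). \tag{3.1}
$$

**The numbers $\ell_T$, $\Lambda$, $\eta$ and $\kappa$.** Let $\ell_T$ be the maximum of $|\Phi_T'(X)\mathbf e|_{g(\Phi_T(X))}$ over $X\in\widetilde T$ and edge vectors $\mathbf e$ of $\widetilde T$. Then $\ell_T\sim h_T$. For a straight element in the homogeneous region, $\ell_T$ is the length of the longest edge. Put
$$
\sigma_T=\frac{k\ell_T}{2p_T},\qquad \Lambda_T=p_TF(\sigma_T),\qquad \sigma=\max_T\sigma_T,\qquad\Lambda=\min_T\Lambda_T,
$$
$$
\eta=p^b\mathrm e^{-\Lambda}+k^{-N},\qquad \kappa=\min\{p,(1-\sigma)^{-1}\}.
$$
The exponent $b$ depends only on $d$ and is fixed in §8. We use $\kappa$ only when $\eta\le1$, which forces $\sigma<1$.

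**The beams $u_\omega$ and the number $\eta_*$.** Fix an open set $D\Subset B_R\setminus\overline{B_{R_0}}$, and a cutoff $\chi\in C_c^\infty(B_R\setminus\overline{B_{R_0}})$ equal to one on $D$. For $|\omega|=1$ let $u_\omega=\chi\mathrm e^{\mathrm ik\omega\cdot x}$. Differentiating gives
$$
\|u_\omega\|\sim1,\qquad \|(H-1)^ju_\omega\|_{L^2}\le C_jk^{-j},\qquad |a(v,u_\omega)|\le Ck^{-1}\|v\|. \tag{3.2}
$$
Let $\mathcal T_*$ be any nonempty set of straight elements contained in $D$, with total volume $|\mathcal T_*|$. Put
$$
\Lambda_*=\max_{T\in\mathcal T_*}\Lambda_T,\qquad \eta_*=|\mathcal T_*|^{1/2}p^{-2}\mathrm e^{-\Lambda_*}.
$$

**The resolvent norm $\rho$.** Let $\rho$ be the norm of $\mathcal R$ on $L^2(\Omega_{R+1})$. By (3.2), $\rho\ge ck$. We call the problem *nontrapping* if $\rho\le Ck$. In general, $\rho$ is polynomially bounded outside a set of frequencies of arbitrarily small measure [17].

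## 4 The main results and their consequences

### 4.1 Statements

**Theorem 4.1 (Upper bound).** There are $c,C>0$ such that, if $\rho\eta^2\le c$, then every $u\in\mathcal H$ has a unique Galerkin approximation, and
$$
\|u-u_h\|\le C(\kappa+\rho\eta)\operatorname{dist}(u,V). \tag{4.1}
$$
If $u$ is a plane-wave total field or a beam $u_\omega$, then
$$
\frac{\|u-u_h\|}{\|u\|}\le C\big(\kappa\eta+\rho\eta^2\big). \tag{4.2}
$$

**Theorem 4.2 (Lower bound).** (i) Under the hypothesis of Theorem 4.1, there is a direction $\omega$ such that $u=u_\omega$ satisfies
$$
\frac{\|u-u_h\|}{\|u\|}\ge c\big(\eta_*+\kappa^{-2}k\eta_*^2\big). \tag{4.3}
$$

(ii) Suppose instead that $\eta\le1$ and $k\eta_*^2$ is sufficiently large. Then there are $f\in L^2(\Omega_R)$ and a Galerkin approximation $u_h$ of $u=\mathcal Rf\neq0$ such that
$$
\frac{\|u_h\|}{\|u\|}\le\frac{C}{k\eta_*^2},\qquad \frac{\operatorname{dist}(u,V)}{\|u\|}\le C\,\frac{\kappa+\rho\eta^2}{k\eta_*}. \tag{4.4}
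$$

**Corollary 4.3 (The pollution law).** Let the problem be nontrapping and let $k\to\infty$. Suppose that $p=k^{o(1)}$, that $|\mathcal T_*|=k^{-o(1)}$, and that $\Lambda/\log k$ and $\Lambda_*/\log k$ both tend to $\beta\in(0,\infty)$.

(a) If $\beta>1/2$, the largest relative error over plane-wave total fields and beams is
$$k^{-\min\{\beta,\,2\beta-1\}+o(1)}.$$
The quasi-optimality constant is $k^{\max\{1-\beta,\,0\}+o(1)}$. It is bounded if $\beta>1$ and $\sigma$ stays away from one.

(b) If $\beta<1/2$, there are solutions whose relative best-approximation error is at most $k^{-\beta+o(1)}$, and which have Galerkin approximations with relative error tending to one.

### 4.2 Three ranges of the degree

Consider a nontrapping problem, a constant degree $p$, and $\ell=\max_T\ell_T$. Suppose that straight elements with $\ell_T=\ell$ fill a fixed volume of $D$, so that we may take $\Lambda_*=\Lambda$.

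1. *Fixed $p$.* Here $\mathrm e^{-\Lambda}\sim(\mathrm ek\ell/4p)^p$, and we recover the law $(k\ell)^p+k(k\ell)^{2p}$ as a two-sided estimate, up to the term $k^{-N}$.

2. *Fixed $\sigma<1$*, that is, $\pi/\sigma$ points per wavelength along the longest edges. The method converges if $p/\log k$ tends to a limit above $1/(2F(\sigma))$. It fails if the limit is positive and below this value. For 4, 6 and 10 points per wavelength the critical ratios are approximately $4.79$, $1.22$ and $0.57$. Quasi-optimality needs twice the degree.

3. *The range $\log k\ll p=k^{o(1)}$.* Write $2p-k\ell=\tau\,p^{1/3}(\log k)^{2/3}$ with $\tau>0$ fixed. Since $F\sim w^3/3$ as $w\to0$, we get $\beta=\tau^{3/2}/3$. The method therefore converges for $\tau>(3/2)^{2/3}$ and fails for $\tau<(3/2)^{2/3}$. On a domain of fixed size, Ainsworth's margin $(kh)^{1/3}$ must thus be enlarged by the factor $(\log k)^{2/3}$.

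### 4.3 What the theorems do not cover

We do not determine the exact power of $p$. The lower bound is for beams and volume sources, and it contains $k$ rather than $\rho$, so we do not claim sharpness under trapping. We use the exact map $\mathrm{DtN}_k$ and exclude corners and interfaces. In comparison, [12] treats interfaces and PMLs, but needs Gevrey boundaries where we need only $C^\infty$ ones.

## 5 Outline of the proof

The functions to be approximated are those with spectrum near or below $k^2$. In §6 we show that such a function is, up to $O(k^{-N})$, the restriction of a function on $\mathbb R^d$ with almost the same bandwidth. The tools are a transmutation kernel, as in Sturm–Liouville theory [20], and functional calculus by finite propagation speed [5].

In §7 we decompose the extension into plane waves on each element. The exponent $F$ then comes from the classical decay of Chebyshev coefficients [15].

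The usual duality argument needs the high-frequency part of the adjoint solution to be well approximated. This is why earlier work requires $kh/p$ to be small. In §8 we work instead with the residual $r=a(u-u_h,\cdot)$. It annihilates $V$, so its low-frequency part has relative size $\eta$. On high frequencies $\mathcal R$ is positive, and no approximation is needed. Splitting frequencies by functional calculus, and exploiting this positivity, are ideas from [11, 13].

The relative-error bound also needs a comparison of the mass of the total field on two balls (§9). The lower bounds come from testing the residual against a beam (§§10–11). For Theorem 4.2(ii) we use the elliptic projection of [8].

## 6 Extension across the boundary

If $\Gamma$ is empty there is nothing to prove in this section. Put $y_k=k^{-3/4}$, and let $\Omega'$ be the set of points at $g$-distance less than $y_k$ from $\Omega$. Let $\mathcal B$ be the range of $1_{[0,2]}(\sqrt H)$. By elliptic regularity,
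$$
\|u\|_{H^s_k(\Omega)}\le C_s\|u\|_{L^2(\Omega)}\qquad(u\in\mathcal B). \tag{6.1}
$$

**Lemma 6.1 (Reflection).** There is a bounded linear map $\mathcal E:\mathcal B\to H^2(\Omega')$ with $\mathcal Eu=u$ on $\Omega$ and
$$
\|\mathcal Eu\|_{L^2(\Omega')}\le C\|u\|_{L^2},\qquad \|P_0\mathcal Eu-\mathcal EPu\|_{L^2(\Omega')}\le Ck^{-N}\|u\|_{L^2}.
$$

*Proof.* Take geodesic normal coordinates $(y,x')$ for $g$, with $y>0$ in $\Omega$. Write $n\,dx=\mu\,dy\,dx'$, where $dx'$ is a smooth density on $\Gamma$. Then
$$\mu^{1/2}P_0\mu^{-1/2}=-\partial_y^2+B(y),$$
where $B(y)$ is a smooth family of scalar second-order differential operators on $\Gamma$. Let $\sum y^iB_i$ be its Taylor series. For $w=\mu^{1/2}u$ the boundary condition is either $w(0)=0$, or $w'(0)=\gamma w(0)$ with $\gamma\in C^\infty(\Gamma)$.

Set $L_\pm=-\partial_y^2+B(\pm y)$ and
$$\mathcal Jw(y)=w(y)+\int_0^yK(y,s)w(s)\,ds,$$
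where $K$ is a polynomial whose coefficients are differential operators on $\Gamma$. Integrating by parts twice gives
$$
\begin{aligned}
(L_-\mathcal J-\mathcal JL_+)w={}&\Big(B(-y)-B(y)-2\tfrac{d}{dy}K(y,y)\Big)w(y)\\
&+\partial_sK(y,0)w(0)-K(y,0)w'(0)\\
&+\int_0^y\big(\partial_s^2K-\partial_y^2K+B(-y)K-KB(s)\big)w(s)\,ds.
\end{aligned} \tag{6.2}
$$
We take $K=\sum_{j=0}^MK_j$ with $K_j$ homogeneous of degree $j$. Let $K_0=0$ in the Dirichlet case and $K_0=-2\gamma$ in the Neumann case. For $j\ge1$ we require
$$
(\partial_y^2-\partial_s^2)K_j=\sum_{i=0}^{j-2}\big((-y)^iB_iK_{j-2-i}-s^iK_{j-2-i}B_i\big),
$$
$$
2jK_j(1,1)=\big((-1)^{j-1}-1\big)B_{j-1},
$$
together with $K_j(1,0)=0$ (Dirichlet) or $\partial_sK_j(1,0)=K_{j-1}(1,0)\gamma$ (Neumann).

These are $j+1$ linear equations, with a scalar matrix, for $j+1$ coefficients. The homogeneous system has only the zero solution. Indeed, its first equation gives $c'(y+s)^j+c''(y-s)^j$, and the other two force $c'=c''=0$. So each $K_j$ is uniquely determined.

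By induction, $K_j$ has order at most $2(j+1)/3$:

- the term $i=0$ is the commutator $[B_0,K_{j-2}]$, of order at most $2(j-1)/3+1$;
- a term with $i\ge1$ has order at most $2(j-1-i)/3+2$;
- the datum for $K_j(1,1)$ has order at most two, and vanishes for $j=1$;
- multiplication by $\gamma$ does not raise the order.

By (6.1), the contribution of $K_j$ to $\mathcal Jw$ on $0<y<y_k$ has $L^2$ norm at most
$$Cy_k^{j+1}k^{2(j+1)/3}\|u\|_{L^2}\le C\|u\|_{L^2}.$$
In (6.2), all terms of degree less than $M$ cancel, counting the integration as one degree. The remaining terms are $O(y^M)$ and involve operators of order at most $2(M+1)/3+2$. By (6.1) and Sobolev embedding they are bounded by $Ck^{-M/12+d+3}\|u\|_{L^2}$. Choose $M$ so that this is at most $Ck^{-N}\|u\|_{L^2}$.

Finally, for $0<y<y_k$ define $(\mu^{1/2}\mathcal Eu)(-y)=\mp\mathcal Jw(y)$, with the minus sign in the Dirichlet case. The choice of $K_0$ makes $\mathcal Eu$ continuously differentiable across $\Gamma$, so $\mathcal Eu\in H^2(\Omega')$. The two estimates follow. ∎

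Let $c_0\in(0,1/2]$ be a constant, to be fixed in §7.

**Lemma 6.2 (Band-limited extension).** Let $c_0k^{-1/5}\le\epsilon\le1/2$, and let $u$ be in the range of $1_{[0,1+\epsilon]}(\sqrt H)$. There is $\widetilde u$ in the range of $1_{[0,1+2\epsilon]}(\sqrt{H_0})$ with
$$
\|\widetilde u\|_{L^2(\mathbb R^d)}\le C\|u\|_{L^2},\qquad \|u-\widetilde u\|_{C^1(\overline\Omega)}\le Ck^{-N}\|u\|_{L^2}.
$$

*Proof.* Normalise $\|u\|_{L^2}=1$, and apply Lemma 6.1 with a large $N'$ in place of $N$. Let $\theta$ be a smooth cutoff supported in $\Omega'$ and equal to one within distance $y_k/2$ of $\Omega$.

The function $Z(t)=\theta\mathcal E\cos(t\sqrt P)u$ satisfies $Z'(0)=0$. Moreover, $(\partial_t^2+P_0)Z$ is the sum of a term that is $O(k^{-N'})$ in $L^2$ and a term supported in $\operatorname{supp}\nabla\theta$. Duhamel's formula and finite propagation speed give
$$
\|\cos(t\sqrt P)u-\cos(t\sqrt{P_0})Z(0)\|_{L^2(\Omega)}\le Ck^{-N'}\qquad(|t|<y_k/2). \tag{6.3}
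$$

Let $\psi$ be even, equal to one on $[0,1+\epsilon]$, and supported in $|\lambda|\le1+2\epsilon$, with $|\psi^{(j)}|\le C_j\epsilon^{-j}$. Set $\widetilde u=\psi(\sqrt{H_0})Z(0)$, and note that $u=\psi(\sqrt H)u$. Write both functions using
$$
\psi(\lambda)=\frac1{2\pi}\int\widehat\psi(\tau)\cos(\tau\lambda)\,d\tau,\qquad|\widehat\psi(\tau)|\le C_j(1+\epsilon|\tau|)^{-j}.
$$
For $|\tau|<ky_k/2$ use (6.3) with $t=\tau/k$. The rest of the integral is $O(k^{-\infty})$, because $\epsilon ky_k\ge c_0k^{1/20}$. Hence $\|u-\widetilde u\|_{L^2(\Omega)}\le Ck^{1-N'}$.

Both functions are bounded in every $H^s_k(\Omega)$. Interpolation and Sobolev embedding give the $C^1$ estimate when $N'$ is large. ∎

## 7 Approximation at the exact rate

For $1/p\le\delta\le1$ put
$$
\Pi_\delta=1_{[0,1+c_0\delta]}(\sqrt H),\qquad \Lambda^\delta=\min_Tp_TF\big((1+\delta)\sigma_T\big).
$$
In this section $b_0$ depends only on $d$ and may increase from line to line.

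**Proposition 7.1.** If $c_0$ is sufficiently small, then every $u$ in the range of $\Pi_\delta$ satisfies
$$
\operatorname{dist}(u,V)\le C\big(p^{b_0}\mathrm e^{-\Lambda^\delta}+k^{-N}\big)\|u\|_{L^2(\Omega)}.
$$

If $\Lambda^\delta=0$ this follows from $\|u\|\le C\|u\|_{L^2}$. We therefore assume that $(1+\delta)\sigma_T<1$ for all $T$, so that $kh_T\le Cp$. Normalise $\|u\|_{L^2}=1$, put $\epsilon=c_0\delta$, and take $\widetilde u$ from Lemma 6.2.

### 7.1 The frequencies seen by one element

Define $|\xi|_T=\max_{\mathbf e}|\xi\cdot\mathbf e|/\ell_T$, where $\mathbf e$ runs over the edge vectors of $\widetilde T$. This norm is uniformly equivalent to the Euclidean one.

Assume $c_0<c_1$. Let $\chi_T$ equal one near $\widetilde T$ and be supported in its $\epsilon$-neighbourhood, with $|\partial^\alpha\chi_T|\le C_\alpha\epsilon^{-|\alpha|}$. Put $W=\chi_T\,(\widetilde u\circ\Phi_T)$.

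**Lemma 7.2.** There is $C_*$, independent of $c_0$, such that for every $M$,
$$
|\widehat W(k\xi)|\le C_M\epsilon^{-1}(k\epsilon^2|\xi|)^{-M}\qquad\text{when }|\xi|_T\ge1+C_*\epsilon.
$$

*Proof.* Changing variables gives $\widehat W(k\xi)=(\widetilde u,\phi\,\mathrm e^{\mathrm ikS})_{L^2}$. Here $S=\xi\cdot\Phi_T^{-1}$, and $\phi$ is supported in $\Phi_T(\operatorname{supp}\chi_T)$ with $|\partial^\alpha\phi|\le C_\alpha\epsilon^{-|\alpha|}$.

Let $q=|dS|_g^2$. On $\operatorname{supp}\chi_T$ we have $|\Phi_T'\mathbf e|_g\le(1+C\epsilon)\ell_T$ and $\xi\cdot\mathbf e=dS(\Phi_T'\mathbf e)$. Hence $q^{1/2}\ge|\xi|_T/(1+C\epsilon)$ on $\operatorname{supp}\phi$. For suitable $C_*$ this gives $q\ge(1+4\epsilon)^2$. Therefore
$$|q-z|\ge c\epsilon|\xi|^2\qquad\text{for }|z|\le(1+3\epsilon)^2.$$

Write $\mathrm e^{-\mathrm ikS}H_0\mathrm e^{\mathrm ikS}=q+Q$, where $Q=k^{-1}Q_1+k^{-2}P_0$ and $Q_1$ is a first-order operator whose coefficients, with their derivatives, are $O(|\xi|)$. Put
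$$
G_z=-Q(q-z)^{-1},\qquad \phi_z=(q-z)^{-1}\sum_{j<M}G_z^j\phi .
$$
Then $\phi_z$ is holomorphic in $|z|\le(1+3\epsilon)^2$, and
$$
(H_0-z)(\phi_z\mathrm e^{\mathrm ikS})=(\phi-G_z^M\phi)\,\mathrm e^{\mathrm ikS}.
$$
Each derivative falling on $\phi$ or $(q-z)^{-1}$ costs a factor $C/\epsilon$. Thus $\|G_z^M\phi\|_{L^2}\le C_M(k\epsilon^2|\xi|)^{-M}$.

Let $\Pi^0=1_{[0,1+2\epsilon]}(\sqrt{H_0})$. On the circle $|z|=(1+3\epsilon)^2$, the operator $(H_0-z)^{-1}\Pi^0$ has norm at most $C/\epsilon$. Apply it to the last identity and integrate around the circle. The left-hand side integrates to zero, and we obtain
$$\|\Pi^0(\phi\mathrm e^{\mathrm ikS})\|_{L^2}\le C_M\epsilon^{-1}(k\epsilon^2|\xi|)^{-M}.$$
Since $\widetilde u=\Pi^0\widetilde u$, the result follows. ∎

We now fix $c_0\le1/(2C_*)$.

### 7.2 Plane waves on one element

Let $\pi_T$ be the $L^2(\widetilde T)$-orthogonal projection onto polynomials of degree at most $p_T$. Write
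$$\|v\|_T=\|v\|_{L^\infty(\widetilde T)}+h_T\|\nabla v\|_{L^\infty(\widetilde T)}.$$
The Nikolskii and Markov inequalities give $\|\pi_Tv\|_T\le Cp^{b_0}\|v\|_{L^\infty}$. Fix $X_T\in\widetilde T$ and let
$$
E(X,\xi)=k^{-1}\nabla_X(I-\pi_T)\,\mathrm e^{\mathrm ik\xi\cdot(X-X_T)}.
$$

**Lemma 7.3.** If $X\in\widetilde T$, $|\xi|_T\le1+\delta$ and $|\alpha|\le d+1$, then $|\partial_\xi^\alpha E(X,\xi)|\le Cp^{b_0}\mathrm e^{-\Lambda^\delta}$.

*Proof.* Put $\sigma'=(1+\delta)\sigma_T$ and $\cosh t=1/\sigma'$. For integers $j\le p_T$ let
$$E_j=\exp\big(p_T\tanh t-(j+1)t\big).$$
We claim that $\mathrm e^{\mathrm ik\xi\cdot X}$ lies within $Cp^{b_0}E_j$, in $\|\cdot\|_T$, of a polynomial of degree at most $j$ (meaning zero if $j<0$).

If $E_j\ge\mathrm e^{-2}$, use the zero polynomial. Otherwise $j\ge0$ and $t\ge1/p$.

On a simplex, the range of $k\xi\cdot X$ has length $k\ell_T|\xi|_T\le2p_T\sigma'$. So the plane wave is a unimodular multiple of $\mathrm e^{\mathrm i\vartheta s(X)}$, where $0\le\vartheta\le p_T\sigma'$ and $s:\widetilde T\to[-1,1]$ is affine. In particular $|\nabla s|\le C/h_T$.

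The $l$th Chebyshev coefficient of $\mathrm e^{\mathrm i\vartheta s}$ is a Fourier coefficient of $\mathrm e^{\mathrm i\vartheta\cos\varphi}$. Shifting the contour in $\varphi$ by $\pm\mathrm it$ bounds it by
$$2\mathrm e^{\vartheta\sinh t-lt}\le2\mathrm e^{p_T\tanh t-lt}.$$
The $l$th Chebyshev polynomial has derivative at most $l^2$. Truncation at degree $j$ therefore gives an error at most $Cp^3E_j$. On a parallelepiped the plane wave is a product of $d$ such factors, one for each edge coordinate, and we truncate each of them. This proves the claim.

Differentiation in $\xi$ multiplies the plane wave by $(\mathrm ik(X-X_T))^\alpha$. Applying the claim with $j=p_T-|\alpha|$ gives
$$
|\partial_\xi^\alpha E|\le Cp^{b_0}(kh_T)^{|\alpha|-1}E_j=Cp^{b_0}(kh_T\mathrm e^t)^{|\alpha|-1}\mathrm e^{-p_TF(\sigma')}.
$$
Since $kh_T\mathrm e^t\sim p_T\sigma'\cosh t=p_T$, the lemma follows. ∎

### 7.3 Conformity

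**Lemma 7.4.** Let $u\in\mathcal H\cap C^1(\overline{\Omega_R})$. For each $T$ let $q_T$ be a polynomial of degree at most $p_T$, and put $\varepsilon_T=\|\nabla(u\circ\Phi_T-q_T)\|_{L^\infty(\widetilde T)}$. There is $v\in V$ such that, for every $T$,
$$
h_T^{-1}\|u-v\|_{L^\infty(T)}+\|\nabla(u-v)\|_{L^\infty(T)}\le Cp^2\max_{T'\cap T\ne\emptyset}\varepsilon_{T'}.
$$

*Proof.* After adding constants to the $q_T$, we may assume that $|u\circ\Phi_T-q_T|\le h_T\varepsilon_T$.

We first recall a lifting. Continuous piecewise-polynomial data of degree $l\ge1$ on the boundary of a simplex or parallelepiped has a polynomial extension of degree $l$, whose supremum norm is larger by at most a factor $C(d)$. To construct it, remove the data on the faces in order of increasing dimension. At each step the remaining data $\phi$ on a face $f$ vanishes on $\partial f$.

- On a simplex, let $\lambda_f=(\lambda_i)_{i\in f}$ be the barycentric coordinates belonging to $f$, with sum $|\lambda_f|$. Extend $\phi$ as $|\lambda_f|^l\phi(\lambda_f/|\lambda_f|)$.
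- On a parallelepiped, multiply $\phi$ by linear factors in the transverse coordinates, equal to one on $f$ and zero on the opposite sides.

Each extension has the same supremum as $\phi$ and vanishes on all faces not containing $f$. This proves the assertion.

Now define $v$ on the faces $f$ of the mesh in order of increasing dimension, ending with the elements themselves. In the Dirichlet case put $v=0$ on the faces in $\Gamma$. For every other face, choose an element $T_f\supset f$ of least degree. On $f$, let $v$ be $q_{T_f}$ plus the lifting of $(v-q_{T_f})|_{\partial f}$; for a vertex no lifting is needed. The degrees already used on $\partial f$ do not exceed $p_{T_f}$, so this is well defined and $v\in V$.

By induction on the dimension, $|u-v|\le C\max_{T'\cap T\neq\emptyset}h_{T'}\varepsilon_{T'}$ on $T$. Markov's inequality applied to $v\circ\Phi_T-q_T$ gives the gradient bound. ∎

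*Proof of Proposition 7.1.* Take $q_T=\pi_T(u\circ\Phi_T)$. Let $\zeta$ equal one for $|\xi|_T\le1+C_*\epsilon$ and be supported in $|\xi|_T\le1+\delta$, with $|\partial^\alpha\zeta|\le C_\alpha p^{|\alpha|}$. Define $W_1$ by $\widehat{W_1}(k\xi)=\zeta(\xi)\widehat W(k\xi)$.

We apply Lemmas 6.2 and 7.2, noting that $k\epsilon^2\ge ck^{3/5}$. They show that $u\circ\Phi_T-W_1$ has gradient $O(k^{-N'})$ on $\widetilde T$, with $N'$ as large as we please. Since $\pi_T$ preserves constants, applying $I-\pi_T$ increases this gradient by at most a factor $Cp^{b_0}$.

For the main term,
$$
k^{-1}\nabla(I-\pi_T)W_1(X)=\int\mathcal K(X,X')W(X')\,dX',
$$
$$
\mathcal K(X,X')=\Big(\frac k{2\pi}\Big)^d\int\zeta(\xi)\,\mathrm e^{\mathrm ik\xi\cdot(X_T-X')}E(X,\xi)\,d\xi .
$$
Lemma 7.3 and $d+1$ integrations by parts give
$$|\mathcal K|\le Cp^{b_0}\mathrm e^{-\Lambda^\delta}k^d(1+k|X'-X_T|)^{-d-1}.$$

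Let $x$ lie in an element touching $T$. Since $kh_T\le Cp$, we have $1+k|x-\Phi_T(X')|\le Cp(1+k|X'-X_T|)$ on $\operatorname{supp}W$. Hence $k^{-1}\varepsilon_T\le CG(x)$, where
$$
G(x)=p^{b_0}\mathrm e^{-\Lambda^\delta}\int_{\mathbb R^d}\frac{k^d|\widetilde u(x')|}{(1+k|x-x'|)^{d+1}}\,dx'+k^{-N-1}.
$$
Lemma 7.4 now provides $v\in V$ with $|u-v|+k^{-1}|\nabla(u-v)|\le Cp^3G$ almost everywhere in $\Omega_R$. Young's convolution inequality and $p^3\le k$ complete the proof. ∎

## 8 The solution operator on residuals

Fix $b=2b_0+2$. Let $V^\perp$ be the set of $r\in\mathcal H^*$ that vanish on $V$, and put
$$\|r\|_*=\|(1+H)^{-1/2}r\|_{L^2(\Omega)}.$$
This norm is uniformly equivalent to that of $\mathcal H^*$, because $H^1_k$ functions extend boundedly across $\partial B_R$.

Write $\Pi=\Pi_{1/p}$. By (3.1), $\Lambda^{1/p}\ge\Lambda-1$. Proposition 7.1 and duality therefore give, for $w\in L^2(\Omega)$ and $r\in V^\perp$,
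$$
\operatorname{dist}(\Pi w,V)\le C\eta\|w\|_{L^2},\qquad\|\Pi r\|_{L^2}\le C\eta\|r\|_*. \tag{8.1}
$$

We need a version of $\Pi$ with finite range. Let $\psi$ be real and even, equal to one on $[-1,1]$, and supported in $|\lambda|\le1+c_0/p$, with $|\psi^{(j)}|\le C_jp^j$. Let $\phi\in C_c^\infty(-1,1)$ be real, even and equal to one near zero. Define
$$
\psi_k(\lambda)=\frac{c_k}{2\pi}\int\widehat\psi(\tau)\phi(\tau/k)\cos(\tau\lambda)\,d\tau,\qquad\Psi=\psi_k(\sqrt H),
$$
where $c_k$ is chosen so that $\psi_k(1)=1$. Since $p\le k^{1/5}$, we have $c_k-1=O(k^{-\infty})$, and $\psi_k-\psi=O(k^{-\infty})$ in every Schwartz seminorm. So (8.1) also holds with $\Psi$ in place of $\Pi$.

The operator $\Psi$ is an average of $\cos(t\sqrt P)$ over $|t|<1$. Thus $\Psi w|_{\Omega_R}$ depends only on $w|_{\Omega_{R+1}}$, and $\Psi r$ is supported in $\overline{\Omega_{R+1}}$.

Let $m(\lambda)=(1-\psi_k(\lambda)^2)/(\lambda^2-1)$. Then
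$$
|m(\lambda)|\le\frac{Cp}{1+\lambda^2}\quad(\lambda\ge0),\qquad \frac1{2(1+\lambda^2)}\le m(\lambda)\le\frac1{\lambda^2-1}\quad(\lambda\ge1+c_0/p). \tag{8.2}
$$
For $z=1+\mathrm i\tau$ we have $(H-z)^{-1}=(1-\Psi^2)(H-z)^{-1}+\Psi(H-z)^{-1}\Psi$. Let $\tau\downarrow0$. In the first term use dominated convergence, recalling that $1$ is not an eigenvalue of $H$. In the second use the finite range of $\Psi$. This gives
$$
\mathcal Rr=m(\sqrt H)r+\Psi\,1_{\Omega_{R+1}}\mathcal R\Psi r\qquad\text{on }\Omega_R. \tag{8.3}
$$

**Lemma 8.1.** If $\eta\le1$ and $r\in V^\perp$, then
$$
\|\mathcal Rr\|\le C(\kappa+\rho\eta)\|r\|_*, \tag{8.4}
$$
$$
\operatorname{dist}(\mathcal Rr,V)\le C(\kappa+\rho\eta^2)\|r\|_*, \tag{8.5}
$$
$$
\operatorname{Re}\langle r,\mathcal Rr\rangle\ge\big(\tfrac12-C\rho\eta^2\big)\|r\|_*^2. \tag{8.6}
$$

*Proof.* We first show that $\|m(\sqrt H)r\|\le C\kappa\|r\|_*$. By (8.2) this norm is at most $Cp\|r\|_*$, which suffices if $p\le6/(1-\sigma^2)$.

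Otherwise put $\delta=(1-\sigma^2)/6>1/p$. By (3.1), $\Lambda^\delta\ge\Lambda/2$. Then (8.2) and the dual form of Proposition 7.1 give
$$
\begin{aligned}
\|m(\sqrt H)r\|&\le C\delta^{-1}\|r\|_*+Cp\|\Pi_\delta r\|_{L^2}\\
&\le C\big(\delta^{-1}+p^{b_0+1}\mathrm e^{-\Lambda/2}+pk^{-N}\big)\|r\|_*\le C\kappa\|r\|_*.
\end{aligned}
$$
The last step uses $b=2b_0+2$ and $\eta\le1$.

By (8.1) for $\Psi$, we have $\|\mathcal R\Psi r\|_{L^2(\Omega_{R+1})}\le C\rho\eta\|r\|_*$. With (8.3), this gives (8.4). A second use of (8.1) gives (8.5).

Finally, by (8.2) and (8.3),
$$
\operatorname{Re}\langle r,\mathcal Rr\rangle\ge\tfrac12\|r\|_*^2-Cp\|\Pi r\|_{L^2}^2-\rho\|\Psi r\|_{L^2}^2 .
$$
Since $p\le C\rho$, (8.6) follows from (8.1). ∎

## 9 Approximation of total fields and beams

The following inequality was proved for nontrapping problems in [18, §9], using defect measures. The point there is that the incoming part of $u$ is exactly that of the incident wave. We use the same fact, in a direct argument that does not involve $\rho$.

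**Lemma 9.1.** Every plane-wave total field satisfies $\|u\|_{L^2(\Omega_{R+1})}\le C\|u\|_{L^2(\Omega_R)}$.

*Proof.* Write $U=\|u\|_{L^2(\Omega_R)}$. Fix $R_1\in(R_0,R)$ and a smooth $\theta$ that vanishes near $\overline{B_{R_0}}$ and equals one outside $B_{R_1}$. Then $\theta u^S$ is the outgoing solution on $\mathbb R^d$ of
$$
(-k^{-2}\Delta-1)(\theta u^S)=f:=-k^{-2}[\Delta,\theta]u^S.
$$
The function $f$ is supported in $\overline{B_{R_1}}$. By interior elliptic estimates, $\|f\|_{L^2}\le Ck^{-1}(U+1)$. The free outgoing resolvent has norm $O(k)$ on $L^2(B_{R+1})$. Hence $\|u\|_{L^2(\Omega_{R+1})}\le C(U+1)$.

It remains to show that $U\ge c$. Let $\phi$ be a smooth function of integral one supported in $\{x\in B_R:x\cdot\omega<-R_1\}$, obtained by rotating a fixed function. Insert the free Green's function into $\int u^S\phi\,\mathrm e^{-\mathrm ik\omega\cdot x}dx$. For $y\in\operatorname{supp}f$, the integral in $x$ has phase $k(|x-y|-\omega\cdot x)$. Its gradient has length at least $k$, because $(x-y)\cdot\omega<0$. Repeated integration by parts bounds the whole expression by $Ck^{-1}(U+1)$. Therefore
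$$
1=\int(u-u^S)\phi\,\mathrm e^{-\mathrm ik\omega\cdot x}dx\le CU+Ck^{-1}(U+1),
$$
and $U\ge c$ for large $k$. ∎

**Lemma 9.2.** If $u$ is a plane-wave total field or a beam, then $\operatorname{dist}(u,V)\le C\eta\|u\|$.

*Proof.* For a total field, finite propagation speed gives $\cos(t\sqrt P)(1_{\Omega_{R+1}}u)=\cos(kt)u$ on $\Omega_R$ for $|t|<1$. Since $\psi_k(1)=1$, it follows that $u=\Psi(1_{\Omega_{R+1}}u)$ on $\Omega_R$. Now apply (8.1) and Lemma 9.1.

For a beam, (3.2) gives $\|(I-\Pi)u_\omega\|\le C_j(p/k)^j$ for every $j\ge1$. Apply (8.1) again. ∎

## 10 A lower bound on the best approximation

**Lemma 10.1.** Let $l\ge1$ and $\vartheta>0$. Every polynomial $q$ of degree less than $l$ satisfies
$$
\int_{-1}^1|\mathrm e^{\mathrm i\vartheta s}-q(s)|^2ds\ge c\,l^{-1}\mathrm e^{-2lF(\vartheta/l)}.
$$

*Proof.* Suppose first that $\vartheta\le l$. By the Legendre expansion of $\mathrm e^{\mathrm i\vartheta s}$, the integral is at least $2(2l+1)\mathsf j_l(\vartheta)^2$, where $\mathsf j_l$ is the spherical Bessel function. This function is positive on $(0,l]$.

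Put $Y=\vartheta\,\mathsf j_l'/\mathsf j_l$ and $Z=\sqrt{l^2-\vartheta^2}$. Bessel's equation gives
$$\vartheta Y'=l(l+1)-\vartheta^2-Y-Y^2.$$
Near zero, $Y=l-\vartheta^2/(2l+3)+O(\vartheta^4)>Z$. At any point of $(0,l)$ where $Y=Z$, we have $\vartheta Y'=l-Z>0>\vartheta Z'$. Hence $Y>Z$ throughout $(0,l)$.

The logarithmic derivative of $\mathsf j_l(\vartheta)\mathrm e^{lF(\vartheta/l)}$ is $(Y-Z)/\vartheta$, so this function is increasing. Its limit at zero is $(2l/\mathrm e)^l/(2l+1)!!$, which is at least $c/l$ by Stirling's formula. This proves the lemma for $\vartheta\le l$.

If $\vartheta>l$, cover at least half of $(-1,1)$ by disjoint subintervals of length $2l/\vartheta$. After rescaling, the case $\vartheta=l$ applies on each of them. ∎

**Proposition 10.2.** There is a direction $\omega$ with $\operatorname{dist}(u_\omega,V)\ge c\eta_*$.

*Proof.* For $T\in\mathcal T_*$, let $\omega_T$ be a unit vector along a longest edge. The unit sphere is covered by $Cp^{(d-1)/2}$ caps of the form $\{\omega':\omega'\cdot\omega\ge1-1/(4p)\}$. So, for some $\omega$, the elements with $\omega_T$ in the cap about $\omega$ have total volume at least $cp^{-(d-1)/2}|\mathcal T_*|$.

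In such an element, consider the chords parallel to $\omega_T$ of length at least $(1-1/(4p))\ell_T$. They fill a fraction at least $cp^{-(d-1)}$ of $T$. In a parallelepiped they fill all of it. In a simplex they fill the set where the barycentric coordinates of the two ends of the edge sum to at least $1-1/(4p)$.

Let $v\in V$. On each of these chords,
$$
k^{-1}\omega_T\cdot\nabla(u_\omega-v)=\mathrm i(\omega\cdot\omega_T)\mathrm e^{\mathrm ik\omega\cdot x}-q,
$$
where $q$ has degree less than $p_T$. After rescaling the chord to $[-1,1]$, the exponential has frequency $\vartheta\ge(1-1/(2p))p_T\sigma_T$. Since $|\sigma F'(\sigma)|\le1$, we get $p_TF(\vartheta/p_T)\le\Lambda_T+1$.

By Lemma 10.1, the mean square on the chord is at least $cp^{-1}\mathrm e^{-2\Lambda_*}$. Integrating over the chords and summing over the elements gives
$$
\|u_\omega-v\|^2\ge c\,|\mathcal T_*|\,p^{-(3d-1)/2}\mathrm e^{-2\Lambda_*}\ge c\eta_*^2,
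$$
since $d\le3$. ∎

## 11 Proofs of Theorems 4.1 and 4.2 and Corollary 4.3

*Proof of Theorem 4.1.* Since $\rho\ge ck$, the hypothesis implies $\eta\le1$. Let $u_h$ be any Galerkin approximation of $u$, and put $r=a(u-u_h,\cdot)$. Then $r\in V^\perp$ and $u-u_h=\mathcal Rr$ on $\Omega_R$. If $\rho\eta^2$ is small enough, (8.6) gives, for every $v\in V$,
$$
\tfrac14\|r\|_*^2\le|\langle r,u-u_h\rangle|=|\langle r,u-v\rangle|. \tag{11.1}
$$
Hence $\|r\|_*\le C\operatorname{dist}(u,V)$, and (8.4) gives (4.1).

Taking $u=0$ shows that the Galerkin system has trivial kernel. As $V$ is finite-dimensional, $u_h$ exists and is unique. Finally, (4.2) follows from (4.1) and Lemma 9.2. ∎

*Proof of Theorem 4.2.* Take $\omega$ from Proposition 10.2 and put $\Delta=\operatorname{dist}(u_\omega,V)$. Then $c\eta_*\le\Delta\le C$.

(i) Let $u_h$ be the Galerkin approximation of $u_\omega$, and let $r=a(u_\omega-u_h,\cdot)$. By (8.5),
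$$\Delta=\operatorname{dist}(\mathcal Rr,V)\le C\kappa\|r\|_*.$$
By (11.1) with $v=0$, and (3.2),
$$
\tfrac14\|r\|_*^2\le|a(u_\omega-u_h,u_\omega)|\le Ck^{-1}\|u_\omega-u_h\|.
$$
So $\|u_\omega-u_h\|\ge ck\kappa^{-2}\Delta^2$. Also $\|u_\omega-u_h\|\ge\Delta$, and (4.3) follows.

(ii) By (2.1), the form $\widetilde a(v,w)=a(v,w)+2(v,w)_{L^2(\Omega_R)}$ is continuous and coercive. Let $u_h\in V$ be the elliptic projection of $u_\omega$, so that $z=u_\omega-u_h$ satisfies $\widetilde a(z,v)=0$ for all $v\in V$. Céa's lemma gives $\Delta\le\|z\|\le C\Delta$, and so $\|u_h\|\le C$.

Put
$$r=\widetilde a(z,\cdot)\in V^\perp,\qquad f=(H-1)u_\omega+2z\in L^2(\Omega_R).$$
Then $a(u_h,\cdot)+r=(f,\cdot)_{L^2}$. Hence $u=\mathcal Rf$ equals $u_h+\mathcal Rr$ on $\Omega_R$, and $u_h$ is a Galerkin approximation of $u$. By coercivity and (3.2),
$$
c\Delta^2\le|\widetilde a(z,z)|=|\langle r,u_\omega\rangle|=|a(\mathcal Rr,u_\omega)|\le Ck^{-1}\|\mathcal Rr\|.
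$$
If $k\eta_*^2$ is sufficiently large, it follows that $\|u\|\ge ck\Delta^2$. This gives the first bound in (4.4).

For the second, $\|r\|_*\le C\Delta$, so (8.5) gives
$$\operatorname{dist}(u,V)=\operatorname{dist}(\mathcal Rr,V)\le C(\kappa+\rho\eta^2)\Delta.$$
Divide by $\|u\|\ge ck\Delta^2$ and use $\Delta\ge c\eta_*$. ∎

*Proof of Corollary 4.3.* Take $N>\beta+1$. Then $\eta$ and $\eta_*$ are both $k^{-\beta+o(1)}$, while $\kappa=k^{o(1)}$ and $\rho\sim k$.

If $\beta>1/2$, then $\rho\eta^2\to0$, and (4.2) and (4.3) give the rate of the relative error. The quasi-optimality constant is bounded above by (4.1). It is at least one, and (4.3) with Lemma 9.2 shows that it is at least $k^{1-\beta-o(1)}$.

If $\beta<1/2$, then $k\eta_*^2\to\infty$, and (4.4) gives part (b). ∎
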